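\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\then}{{\underline{then}}}
\newcommand{\when}{{\underline{when}}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ch}{\operatorname{ch}}

\newenvironment{PROOF}[1]
  {\begin{proof}\renewcommand{\qedsymbol}{$\square_{#1}$}}
  {\end{proof}}

\begin{document}

\title[Reflexive groups from one-sided limits]{Reflexive abelian groups
and one-sided limits and the first measurable cardinal}
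\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short direct proof of Shelah's theorem that some reflexive
abelian group has cardinality $\mu$, the first measurable cardinal.
The method also gives, in ZFC, one of cardinality $2^\mu$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Contents}
\bigskip

\noindent
\S0 Introduction
\bigskip

\noindent
\S1 A reflexive group at the first measurable cardinal
\begin{enumerate}
\item[{}] [We split the ordinals below $\mu$ of countable cofinality
into two stationary sets. The integer functions with left limit zero
on one set, and those with left limit zero on the other, form two
groups of cardinality $\mu$, each the dual of the other.]
\end{enumerate}
\bigskip

\noindent
\S2 Larger reflexive groups
\begin{enumerate}
\item[{}] [A supplement, not used in \S1. With no further hypothesis
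we get reflexive groups of size at least $\lambda$ whenever there is
no inaccessible cardinal in $(\mu,\lambda]$.]
\end{enumerate}

\section{Introduction}

\begin{definition}
\label{0.1}
For an abelian group $G$ put $G^*={\rm Hom}(G,\bbZ)$. We call $G$
reflexive \when\ for each $\psi\in G^{**}$ there is exactly one
$f\in G$ such that $\psi(\varphi)=\varphi(f)$ for all $\varphi\in G^*$.
\end{definition}

\begin{convention}
\label{0.2}
Throughout, $\mu$ is the first measurable cardinal and $\ell\in\{0,1\}$.
For $f\in\bbZ^\lambda$ let $\supp(f)=\{\alpha<\lambda:f(\alpha)\ne0\}$.
The functions of finite support form $\bbZ^{(\lambda)}$. For
$u\subseteq\lambda$ we identify $\bbZ^u$ with
$\{f\in\bbZ^\lambda:\supp(f)\subseteq u\}$. The characteristic function
of $u$ is $\ch_u$, and $e_\alpha=\ch_{\{\alpha\}}$.
\end{convention}

We quote three textbook results. For the first see
\cite[Ch.~III, \S3]{EM02}; its countable case is due to Specker
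\cite{Sp50}. For the others see \cite[Chs.~8, 10]{Je03}.

\begin{fact}
\label{0.3}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm ({\L}o\'s)} If $|u|<\mu$ and $\varphi\in(\bbZ^u)^*$,
\then\ $\varphi(e_\alpha)=0$ for all but finitely many $\alpha\in u$, and
$\varphi(f)=\sum_{\alpha\in u}f(\alpha)\varphi(e_\alpha)$ for all
$f\in\bbZ^u$.
\item[(b)] {\rm (Ulam, Tarski)} $\mu$ is uncountable, regular and
strong limit.
\item[(c)] {\rm (Fodor)} If $S\subseteq\mu$ is stationary and
$\beta_\delta<\delta$ for $\delta\in S$, \then\
$\delta\mapsto\beta_\delta$ is constant on a stationary subset of $S$.
\end{enumerate}
\end{fact}

The following consequence of (c) is also standard, and we recall why
it holds.

\begin{observation}
\label{0.4}
The set $E=\{\delta<\mu:\cf(\delta)=\aleph_0\}$ is the disjoint union of
two stationary sets.
\end{observation}

\begin{PROOF}{\ref{0.4}}
For $\delta\in E$ choose a cofinal $\eta_\delta:\omega\to\delta$. As $E$
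is stationary, for each $n$ the map $\delta\mapsto\eta_\delta(n)$ is
constant on some stationary $T_n\subseteq E$. Since $\eta_\delta$
determines $\delta$, the set $\bigcap_nT_n$ has at most one member. So
$\bigcup_n(E\setminus T_n)$ is stationary, hence so is some
$E\setminus T_n$.
\end{PROOF}

By \ref{0.3}(a), free abelian groups of cardinality less than $\mu$ are
reflexive. From $\mu$ on they are not, and Eklof and Mekler
\cite{EM90}, \cite{EM02} asked whether any group that large can be
reflexive. Shelah \cite[1.1]{Sh:904} found one of cardinality $\mu$,
and conjectured that the cardinalities of reflexive groups are
unbounded.

His is the only earlier proof we know. It starts from two orthogonal
families of countable sets, studies the ideals, closures and orthogonal
complements of such families, characterizes the families whose groups
are reflexive, and shows that a suitable closure meets this criterion
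(\cite[1.3--1.8]{Sh:904}).

The use of two stationary sets, and of {\L}o\'s's theorem on each
support, is taken from that proof. Indeed our groups are instances of
his; see \ref{1.5}. What is new is their description and the resulting
verification. We let the two sets exhaust $E$, and we define each group
by the points at which its members must tend to zero. The group and its
dual are then both given in advance, and the theory of closures and
the reflexivity criterion are no longer needed. No result of
\cite{Sh:904} is used.

\section{A reflexive group at the first measurable cardinal}

\begin{theorem}
\label{1.1}
If $\mu$ is the first measurable cardinal, \then\ there is a reflexive
group $G$ with $\bbZ^{(\mu)}\subseteq G\subseteq\bbZ^\mu$ and
$|G|=|G^*|=\mu$.
\end{theorem}

\begin{PROOF}{\ref{1.1}}
Take the group $G_0$ of Definition \ref{1.2} below. By \ref{1.4} it is
reflexive, with dual $G_1$. By \ref{1.3}(a) and \ref{0.3}(b) we have
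$\mu\le|G_\ell|\le\sum_{\beta<\mu}|\bbZ^\beta|=\mu$.
\end{PROOF}

\begin{definition}
\label{1.2}
Fix a partition of $E$ into stationary sets $S_0,S_1$, and let
\[
G_\ell=\Big\{f\in\bbZ^\mu:\ \lim_{\alpha\uparrow\delta}f(\alpha)=0
\text{ for every }\delta\in S_\ell\Big\}.
\]
The limit condition means that $f$ vanishes on $[\beta,\delta)$ for some
$\beta<\delta$. So $G_\ell$ is a subgroup of $\bbZ^\mu$ including
$\bbZ^{(\mu)}$.
\end{definition}

\begin{claim}
\label{1.3}
\leavevmode
\begin{enumerate}
\item[(a)] If $f\in G_\ell$, \then\ $|\supp(f)|<\mu$ and
$\bbZ^{\supp(f)}\subseteq G_\ell$.
\item[(b)] A function $g\in\bbZ^\mu$ belongs to $G_{1-\ell}$ iff
$\supp(f)\cap\supp(g)$ is finite for every $f\in G_\ell$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{1.3}}
{\bf Clause (a)}: For $\delta\in S_\ell$ let $f$ vanish on
$[\beta_\delta,\delta)$, where $\beta_\delta<\delta$. By Fodor's lemma
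one $\beta$ serves for unboundedly many $\delta$, so
$\supp(f)\subseteq\beta$. The inclusion is immediate from \ref{1.2}.
\smallskip

\noindent
{\bf Clause (b)}: Let $f\in G_\ell$ and $g\in G_{1-\ell}$. If
$\supp(f)\cap\supp(g)$ were infinite, its first $\omega$ members would
have a supremum $\delta\in E=S_0\cup S_1$, at which neither function
tends to zero. This contradicts \ref{1.2}.

Conversely, if $g\notin G_{1-\ell}$ then $\supp(g)$ includes a set $u$
of order type $\omega$ whose supremum $\delta$ lies in $S_{1-\ell}$. The
only limit point of $u$ is $\delta$, so $\ch_u\in G_\ell$, and its
support meets $\supp(g)$ in an infinite set.
\end{PROOF}

\begin{claim}
\label{1.4}
The pairing $\langle f,g\rangle=\sum_\alpha f(\alpha)g(\alpha)$
identifies $G_{1-\ell}$ with $G_\ell^*$. Hence $G_0$ is reflexive.
\end{claim}

\begin{PROOF}{\ref{1.4}}
For $f\in G_\ell$ and $g\in G_{1-\ell}$ the sum is finite by
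\ref{1.3}(b). So $g\mapsto\langle\,\cdot\,,g\rangle$ is a homomorphism
from $G_{1-\ell}$ to $G_\ell^*$. It is one-to-one, as
$\langle e_\alpha,g\rangle=g(\alpha)$.

Given $\varphi\in G_\ell^*$, put $g(\alpha)=\varphi(e_\alpha)$. For any
$f\in G_\ell$, by \ref{1.3}(a) we may apply {\L}o\'s's theorem to
$\varphi\restriction\bbZ^{\supp(f)}$. It says that
$\supp(f)\cap\supp(g)$ is finite and $\varphi(f)=\langle f,g\rangle$.
Thus $g\in G_{1-\ell}$ by \ref{1.3}(b), and the homomorphism is onto.

Lastly let $\psi\in G_0^{**}$. The map
$g\mapsto\psi(\langle\,\cdot\,,g\rangle)$ belongs to $G_1^*$, so it
equals $\langle f,\cdot\,\rangle$ for exactly one $f\in G_0$. As every
member of $G_0^*$ is some $\langle\,\cdot\,,g\rangle$, this is what
\ref{0.1} demands.
\end{PROOF}

\begin{remark}
\label{1.5}
In the notation of \cite{Sh:904}, our $G_\ell$ is $G_{c\ell(\cA)}$,
where $\cA$ consists of the sets of order type $\omega$ with supremum
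in $S_{1-\ell}$.
\end{remark}

\section{Larger reflexive groups}

The proof of \ref{1.4} uses only \ref{1.3} and the fact that each
$G_\ell$ is a group containing the $e_\alpha$. Here we arrange the same
on larger index sets. Above $\mu$, the results of \cite{Sh:904} assume
more than ZFC, such as squares or hypotheses of cardinal arithmetic. We
know of no earlier source for the following.

\begin{theorem}
\label{2.1}
If $\lambda\ge\mu$ and no cardinal in $(\mu,\lambda]$ is strongly
inaccessible, \then\ there is a reflexive $G\subseteq\bbZ^\lambda$ with
$\lambda\le|G|\le\lambda^{<\mu}$. In particular there is a reflexive
group of cardinality $2^\mu$.
\end{theorem}

\begin{PROOF}{\ref{2.1}}
Combine \ref{2.4} and \ref{2.5} below, noting that
$(2^\mu)^{<\mu}=2^\mu$.
\end{PROOF}

\begin{definition}
\label{2.2}
A function $F:[A]^{<\aleph_0}\to\mu$ is a gauge on the set $A$ \when\ for
every $X\subseteq A$ of cardinality $\mu$, the values of $F$ on
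$[X]^{<\aleph_0}$ are unbounded in $\mu$.
\end{definition}

We need one more classical result; see \cite[Ch.~10]{Je03}.

\begin{fact}
\label{2.3}
There is a normal measure $U$ on $\mu$, that is, a non-principal
$\mu$-complete ultrafilter closed under diagonal intersections.
{\rm (Rowbottom)} For any colouring of $[\mu]^{<\aleph_0}$ with fewer
than $\mu$ colours there is $H\in U$ such that the colour of a finite
$s\subseteq H$ depends only on $|s|$.
\end{fact}

\begin{claim}
\label{2.4}
If $\lambda\ge\mu$ carries a gauge $F$, \then\ there is a reflexive
$G\subseteq\bbZ^\lambda$ with $\lambda\le|G|\le\lambda^{<\mu}$.
\end{claim}

\begin{PROOF}{\ref{2.4}}
For $u\in[\lambda]^{\aleph_0}$ let
$\sigma(u)=\sup\{F(s):s\in[u]^{<\aleph_0}\}$. Call $u$ stable when
$\sigma(v)=\sigma(u)$ for all infinite $v\subseteq u$. As $\sigma$ is
monotone, every infinite set includes a stable one: take a countably
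infinite subset with the least value of $\sigma$. Let $\cA_0$ consist of
the stable $u$ with $\sigma(u)\in S_0$, and let $\cA_1$ consist of the
other stable sets. Each $\cA_\ell$ is closed under infinite subsets, so
\[
G_\ell=\{f\in\bbZ^\lambda:\supp(f)\text{ includes no member of }\cA_\ell\}
\]
is a group. It includes $\bbZ^{(\lambda)}$, and it includes
$\bbZ^{\supp(f)}$ for each $f\in G_\ell$.

Clause (b) of \ref{1.3} holds with $\bbZ^\lambda$ in place of $\bbZ^\mu$.
Indeed, the common support of $f\in G_0$ and $g\in G_1$ includes no
stable set, so it is finite. If $g\notin G_{1-\ell}$, then $\supp(g)$
includes some $u\in\cA_{1-\ell}$, and $\ch_u\in G_\ell$.

For clause (a) it remains to prove:
\begin{enumerate}
\item[$(*)$] every $X\in[\lambda]^\mu$ includes a member of $\cA_\ell$.
\end{enumerate}
Renaming the members of $X$, assume $X=\mu$. For $\xi<\mu$, colour each
finite $s\subseteq\mu$ by whether $F(s)>\xi$, and let $H_\xi\in U$ be as
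in \ref{2.3}. Since $F$ is a gauge, there is $n$ such that $F(s)>\xi$
for one, hence for every, $s\in[H_\xi]^n$. So $\sigma(v)>\xi$ for all
$v\in[H_\xi]^{\aleph_0}$. Let
\[
H=\{\alpha<\mu:\alpha\in H_\xi\text{ for all }\xi<\alpha\}\in U.
\]
As $S_\ell$ is stationary, some $\delta\in S_\ell$ is a limit point of
$H$ such that $F$ maps $[\delta]^{<\aleph_0}$ into $\delta$. Choose
$u\subseteq H$ of order type $\omega$ with supremum $\delta$, and let
$v\subseteq u$ be infinite. Then $\sigma(v)\le\delta$. For each
$\xi<\delta$ the set $v\setminus(\xi+1)$ is an infinite subset of
$H_\xi$, so $\sigma(v)>\xi$. Hence $\sigma(v)=\delta$. Thus
$u\in\cA_\ell$, proving $(*)$.

Now the proof of \ref{1.4} applies word for word, so $G_0$ is reflexive.
Its members have supports of size less than $\mu$, so
$\lambda\le|G_0|\le\lambda^{<\mu}$.
\end{PROOF}

The next induction is modelled on the classical proof that Erd\H{o}s
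cardinals are inaccessible; see \cite[\S7]{Ka03}.

\begin{claim}
\label{2.5}
A cardinal $\lambda$ carries a gauge \when\ no cardinal in
$(\mu,\lambda]$ is strongly inaccessible.
\end{claim}

\begin{PROOF}{\ref{2.5}}
We use induction on $\lambda$. For $\lambda\le\mu$ take $F(s)=\sup(s)$.
Otherwise one of the following cases occurs.
\smallskip

\noindent
\underline{Case 1}: $\lambda\le2^\theta$ for some $\theta<\lambda$.

Regard the members of $\lambda$ as distinct functions from $\theta$ to
$2$. For $X\subseteq\lambda$ let $D(X)\subseteq\theta$ be the set of
places of first difference between two members of $X$. Take a gauge
$F'$ on $\theta$ and put $F(s)=\max\{F'(t):t\subseteq D(s)\}$. Distinct
members of $X$ have distinct restrictions to $D(X)$, so
$|X|\le2^{|D(X)|}$. Thus $|X|=\mu$ implies $|D(X)|\ge\mu$. Every finite
$t\subseteq D(X)$ is included in $D(s)$ for some finite $s\subseteq X$,
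so $F$ is a gauge.
\smallskip

\noindent
\underline{Case 2}: $\theta=\cf(\lambda)<\lambda$.

Partition $\lambda$ into sets $A_i$, $i<\theta$, of cardinality less than
$\lambda$. Take gauges $F_i$ on $A_i$ and $F'$ on $\theta$. For finite
$s\subseteq\lambda$ let $t_s=\{i:s\cap A_i\ne\emptyset\}$, and let $F(s)$
be the largest of $F'(t_s)$ and the $F_i(s\cap A_i)$ for $i\in t_s$. As
$\mu$ is regular, a set $X\in[\lambda]^\mu$ either has $\mu$ points in
one $A_i$ or meets $\mu$ of the $A_i$. Then $F_i$, respectively $F'$,
makes $F$ unbounded on $[X]^{<\aleph_0}$.
\end{PROOF}

\begin{discussion}
\label{2.6}
We do not settle Shelah's conjecture. By \ref{2.1} it holds if there is
no inaccessible cardinal above $\mu$. More generally, if it fails then
by \ref{2.4} some $\lambda$ carries no gauge. Every
$F:[\lambda]^{<\aleph_0}\to\mu$ is then bounded on the finite subsets of
some set of size $\mu$, and \ref{2.3} gives a homogeneous subset of the
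same size. So a failure requires a cardinal $\lambda$ with
$\lambda\to(\mu)^{<\omega}_\mu$.
\end{discussion}

\end{document}
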